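\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\bar{\mathcal{P}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Sharp Bound on Power Spectrum Oscillations\\ from the Recoil of the Inflaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Rapid oscillations in the power spectrum of single-field inflation are made by creating pairs of quanta inside the horizon, and the inflaton recoils each time it supplies the energy for a pair. We show that this recoil adds smooth power which is fixed by the oscillations themselves. A resonantly generated spectrum $\bP[1+\beta\cos(\omega\ln k)]$ then obeys $\omega^5<96(1-\beta)/(\pi\beta^2\bP)$ at leading order in large $\omega$. The bound applies to the full spectrum, holds for any amplitude $\beta$, remains valid when the recoil exceeds the tree-level power, and has the best possible constant. The recoil also produces a non-oscillating bispectrum with $f_{\rm NL}\propto\beta^2\omega^6\bP$. Corresponding results are given for sharp features.
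\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%
The curvature perturbation $\zeta$ measures how much more one region has expanded than another, with $g_{ij}=a^2e^{2\zeta}\delta_{ij}$ on slices of uniform inflaton. Its late-time variance defines the dimensionless spectrum,
\[ \langle\zeta_{\bf k}\zeta_{-\bf k}\rangle=\frac{2\pi^2}{k^3}\,\cP(k), \]
with momentum-conserving delta functions left implicit throughout. The data are fit by an almost constant $\cP\simeq2.1\times10^{-9}$ \cite{Planck}. Many models \cite{Chen,Flauger} predict ripples on top of this,
\begin{equation}
\label{template}
\cP(k)=\bP\left[1+\beta\cos\left(\omega\ln\frac{k}{k_0}\right)\right],
\end{equation}
and one would like to know how large $\omega$ can be.

Jackson and Shiu \cite{JS} approached this through Maldacena's consistency relation \cite{Maldacena}. Each soft leg added to a correlator brings a factor of $\omega$, and by asking that correlators decrease with their order they obtained $\omega\lesssim10^{10}$, of order $1/\bP$.

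Interactions inside the horizon give stronger conditions. For a potential containing $\Lambda^4\cos(\phi/f)$, keeping the driving frequency below $4\pi f$ requires $\omega^4\bP<4$, or $\omega\lesssim210$ \cite{Behbahani}. Backreaction and the unitarity of sharp features also lead to a fourth power \cite{FGP,AdsheadHu,Cannone}. Hook and Rattazzi \cite{HR} showed that the unitarity cutoff lies above $4\pi f$ when $\Lambda$ is small, and Creminelli \emph{et al.} \cite{CRTY2} used this to reopen frequencies up to $\omega\sim10^3$.

Loop corrections were studied in \cite{Inomata,BCP1,BCP2}. For small amplitudes Braglia, C\'espedes and Pinol found only the condition $\omega^2\bP\ll1$ \cite{BCP1}. For a localized resonance that amplifies the spectrum enormously, they found numerically that the loop has a white-noise tail and overtakes the tree result at $\cP_{\rm peak}\approx10\,\omega^{-5}$ \cite{BCP2}. This is the closest result to ours, and the first bound with a fifth power that we know of. All of these conditions mark where an approximation fails. They do not say what the spectrum is beyond that point.

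The physics we need is that particle production radiates long-wavelength curvature perturbations \cite{Barnaby}. Mirbabayi \emph{et al.} \cite{MSSZ} showed that energy conservation fixes the emission from a localized event. Poissonian sources were analyzed further in \cite{FMSS}, and general noise terms in \cite{LopezNacir,Salcedo}. Fumagalli \emph{et al.} \cite{Fumagalli} computed the gravitational rescattering that follows an excitation, leaving aside the interactions that cause it. Those interactions are our subject.

Let $T$ be the perturbation of the inflaton clock, the Goldstone field usually called $\pi$ \cite{EFT}. In the decoupling limit $H$ is constant, $\zeta=-HT$ outside the horizon, and a canonical inflaton with any potential has the nonlinear action \cite{CRTY1}
\begin{equation}
\label{action}
S=\frac{\dot\phi^2}{2}\int dt\,d^3x\,a^3\,[1+b(t+T)]\left[\dot T^2-\frac{(\nabla T)^2}{a^2}\right].
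\end{equation}
Here $\dot\phi$ is the constant mean velocity and $b$ is the fractional modulation of $\dot H$. We assume $|b|\ll1$. We also assume that each mode starts in the Bunch-Davies vacuum and is excited once, deep inside the horizon, during an interval $\delta t\ll H^{-1}$ about a time $t_k$. What matters below is that the feature depends on time through $t+T$, so a weak modulation of another local operator, such as the sound speed, would serve equally well.

In linear theory the modes $\pm{\bf k}$ are left in a squeezed state of mean occupation $n_k$, which contains $m$ pairs with probability
\begin{equation}
\label{geometric}
p_m=\frac{n_k^m}{(1+n_k)^{m+1}} .
\end{equation}
Writing $\cP_0=H^4/4\pi^2\dot\phi^2$ for the vacuum spectrum,
\begin{align}
\cP_{\rm lin}(k)&=\cP_0(1+2n_k)+\Delta_k\cos\vartheta_k, \nonumber\\
\label{linear}
\Delta_k&=2\cP_0\sqrt{n_k(1+n_k)} .
\end{align}
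The angle $\vartheta_k$ is the relative phase of $e^{\pm ik\eta}$ accumulated after the excitation, where $\eta=-1/aH$, plus a part that varies with $k$ only on the scale $a/\delta t$. Up to relative corrections $H\delta t$, the local frequency of the ripples is therefore
\begin{equation}
\label{frequency}
\omega_k\equiv\left|\frac{d\vartheta_k}{d\ln k}\right|=2k|\eta_k|=\frac{E_k}{H},
\end{equation}
where $E_k=2k/a(t_k)$ is the energy of a pair at its creation.

Thus the amplitude of the ripples tells us how many pairs were made, and their frequency tells us what each pair cost. In this article we compute the recoil of the clock from these two data. The result is a closed formula for the dominant loop correction at any amplitude. Higher loops are negligible even when this one is large, which turns a condition for trusting tree level into a sharp inequality for the observable spectrum. We treat the two classes of oscillation considered in \cite{JS}.

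%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{NPH Oscillations}
%%%%%%%%%%%%%%%%%%%%%%%%
Take $b=b_0\cos Mt$, which corresponds to the cosine potential with $M=\dot\phi/f$ and $b_0=2\Lambda^4/\dot\phi^2$. Every mode is excited at the same physical momentum $k/a=M/2$. This is a dynamical version of the New Physics Hypersurface (NPH), and it gives (\ref{template}) with $\omega=M/H$.

Separate $T$ into short modes near this momentum and a long part $T_L$, for the moment uniform. We insert the mode functions $e^{-ik\eta}/(\dot\phi a\sqrt{2k})$ in (\ref{action}) and keep the resonant term. The interaction Hamiltonian of one pair of modes is
\begin{equation}
\label{rwa}
H_{\bf k}=\frac{b_0M}{4}\,e^{i(2k\eta-Mt)}\,e^{-iMT_L}\,a^\dagger_{\bf k}a^\dagger_{-\bf k}+{\rm h.c.}
\end{equation}
Near $t_k$ the first phase is $-\frac12MH(t-t_k)^2$ plus a constant, so $\delta t=(MH)^{-1/2}$. This is the standard linear sweep through a parametric resonance, with solution
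\begin{equation}
\label{sweep}
1+n=e^{\pi b_0^2\omega/8}.
\end{equation}
For small $n$ it reproduces $\Delta/\cP_0=b_0\sqrt{\pi\omega/2}$ \cite{Flauger}. We will work in the limit
\begin{equation}
\label{limit}
\omega\to\infty,\qquad n\ \ {\rm and}\ \ \omega^5\cP_0\ \ {\rm fixed}.
\end{equation}
Then $b_0$ and $H\delta t$ vanish as $\omega^{-1/2}$. The usual expansion parameter $(M/4\pi f)^2=\omega^4\cP_0/4$ vanishes as $\omega^{-1}$.

The short modes affect the long ones through the influence functional \cite{FV}
\[ \cF[T_+,T_-]=\langle0|U^\dagger[T_-]\,U[T_+]|0\rangle, \]
where $U[T_L]$ evolves the short modes in a given long field. Define $T_a=T_+-T_-$ and $T_r=(T_++T_-)/2$. A constant $T_L$ can be removed from (\ref{rwa}) by rephasing the creation operators. Its only effect is to multiply the amplitude for $m$ pairs by $e^{-imE_kT_L}$, with $E_k=M$. Using (\ref{geometric}), each pair of modes contributes
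\begin{equation}
\label{overlap}
\cF_{\bf k}=\sum_m p_m e^{-imE_kT_a}=\frac{1}{1+n_k\left(1-e^{-iE_kT_a}\right)} .
\end{equation}
Notice that $T_r$ has dropped out. The field $T_a$ plays the role of the counting field of mesoscopic transport \cite{Levitov}.

Now let $T_\pm$ vary slowly. The short modes are Gaussian, so the term of order $l$ in $\ln\cF$ is a single loop with $l$ long legs. Loop momentum $k$ contributes within $\delta t$ of $t_k$, and in that time the quanta travel a distance $\delta t$. (Outside this interval a pair evolves adiabatically, and couples only to derivatives of $T_L$ with an integrable weight $\propto(t-t_k)^{-2}$.) The kernel therefore has range $\delta t$ in space and time, and to lowest order in gradients it is fixed by its value on constant fields:
\begin{equation}
\label{influence}
\ln\cF=\frac12\int d^3x\int\frac{d^3k}{(2\pi)^3}\,\ln\cF_{\bf k}\big(T_a(t_k,{\bf x})\big).
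\end{equation}
The factor $\frac12$ counts each pair once. We keep the labels on $n_k$ and $E_k$ for later use, and estimate the corrections below.

The identity
\[ \ln\cF_{\bf k}=\sum_{j\ge1}\frac1j\left(\frac{n_k}{1+n_k}\right)^{j}\left(e^{-ijE_kT_a}-1\right) \]
shows that $\cF$ is the average of $\exp(-i\int dt\,d^3x\,WT_a)$ over a classical random field $W$. This field is a sum of independent point events of energy $jE_k$. The long modes consequently obey
\begin{equation}
\label{langevin}
\partial_t\big(a^3\dot T_{\bf q}\big)+aq^2T_{\bf q}=-\frac{W_{\bf q}}{\dot\phi^2},
\end{equation}
which says that the energy of the pairs is taken from the clock. The mean of $W$ is the familiar backreaction. It is a fraction $n\omega^4\cP_0/24$ of the Hubble friction and vanishes in the limit (\ref{limit}). The fluctuations of $W$ survive.

The Green function of the left side of (\ref{langevin}), from a time $\eta$ to the far future, is
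\[ G_q=\frac{H^2}{q^3}(\sin y-y\cos y)=\frac{H^2}{q^3}\,y^2j_1(y),\quad y=q|\eta| . \]
Creating one pair therefore adds $HE_kG_q/\dot\phi^2$ to $\zeta_{\bf q}$, up to a phase set by its position. The relevant pairs have $k\sim\omega q$, so they are independent of the earlier excitation of the mode $q$ itself. Their contribution to the connected correlators is
\begin{align}
\langle\zeta_{{\bf q}_1}\cdots\zeta_{{\bf q}_l}\rangle_{\rm rec}&=\frac12\int\frac{d^3k}{(2\pi)^3}\,c_l(n_k)\nonumber\\
\label{cumulants}
&\quad\times\prod_{i=1}^l4\pi^2\cP_0\,\omega_k\frac{y_i^2j_1(y_i)}{q_i^3},
\end{align}
where $y_i=\omega_kq_i/2k$ and the $c_l$ are the cumulants of (\ref{geometric}),
\[ c_2=n(1+n),\qquad c_3=n(1+n)(1+2n). \]

For $l=2$ the parameters $n_k$ and $\cP_0$ enter only through $\cP_0^2c_2$, which by (\ref{linear}) equals $\Delta_k^2/4$ for every value of $n_k$. Substituting $k^3=(\omega_kq/2y)^3$ in the measure gives $\cP=\cP_{\rm lin}+\cP_{\rm rec}$ with
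\begin{equation}
\label{master}
\cP_{\rm rec}(q)=\frac1{16}\int\frac{dk}{k}\,\omega_k^5\,\Delta_k^2\;y\,j_1^2(y),\quad y=\frac{\omega_kq}{2k}.
\end{equation}
Only the envelope and the frequency of the ripples appear. When both are constant we may use $\int_0^\infty j_1^2\,dy=\pi/6$ to find
\begin{equation}
\label{recoil}
\cP_{\rm rec}=\frac{\pi}{96}\,\omega^5\Delta^2 .
\end{equation}
In the limit (\ref{limit}) this is as large as the tree-level spectrum. We must therefore check that nothing else is. There are three kinds of correction.

The first comes from gradients. The only scale in (\ref{rwa}) is $\delta t$ and the only parameter is $n$. Pairs of modes cross the resonance at a rate $M^3H/32\pi^2$ per physical volume, so the full quadratic part of $\ln\cF$ has the form
\[ \frac{\omega^5\cP_0}{8}\dot\phi^2H^2\!\int\! dt\,d^3x\,a^3\left[-\tfrac12T_aK_1T_a+iT_aK_2T_r\right], \]
where $K_{1,2}$ depend on $n$ and on $\delta t\,\partial_\mu$. There is no $T_r^2$ term because $\cF=1$ when $T_+=T_-$. Equation (\ref{overlap}) states that $K_1=c_2$ and $K_2=0$ at zero argument. The second equality is exact, since a constant $T$ only shifts the phase of the drive and cannot change the drag averaged over a period. Hence nothing accumulates outside the horizon.

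For a long mode the argument of $K_{1,2}$ is of size $(1+y)\omega^{-1/2}$. When this is large the mode drives separate sidebands at $M\pm q/a$. Their golden-rule rates involve the same phase space as the main resonance, so $K_{1,2}$ stay bounded up to a logarithm. Both kernels enter the spectrum with a weight that falls as $dy/y^2$. The relative error is thus of order
\begin{equation}
\label{error}
\int\frac{dy}{1+y^2}\,\min\left(1,\frac{1+y}{\sqrt\omega}\right)\sim\frac{\ln\omega}{\sqrt\omega}.
\end{equation}

The second comes from terms of (\ref{action}) omitted in (\ref{rwa}). Non-resonant terms are of relative size $b_0$. Vertices in which a derivative acts on $T_L$ are of relative size $(1+y)/\omega$. Neither exceeds (\ref{error}).

The third comes from higher loops. These arise on expanding $b(t+T)$, and each further contraction costs $M^2\langle T^2\rangle\sim\omega^2(1+y^2)\cP_0$. Even at the resonant momentum $y=\omega/2$ this is only of order $1/\omega$. Ultraviolet divergences renormalize the local action \cite{BCP1,BCP2}, and cannot generate a $T_a^2$ term. Loops of short modes are enhanced because there are $\omega^3$ such modes per Hubble volume, but a loop with $l$ long legs scales as
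\[ \omega^3\big(\omega\sqrt{\cP_0}\big)^l\sim\omega^{3-3l/2}. \]
Apart from the homogeneous mean, only $l=2$ survives. It is not iterated, because a noise source in a linear equation contributes to the variance exactly once.

Equation (\ref{recoil}) is therefore the whole correction in the limit (\ref{limit}), in the usual sense of power counting to all orders. The effect of $K_2$ grows in proportion to $\omega^5\cP_0$. At fixed $n$, control is thus kept until $\cP_{\rm rec}/\cP_0$ approaches $\sqrt\omega/\ln\omega$, parametrically beyond the point where the loop equals the tree.

For small amplitude we can check (\ref{recoil}) by an independent route, which also extends it to $M>4\pi f$. Write $\phi=\dot\phi t+\varphi$ and normal order the cosine potential. It exerts a force $J=(\Lambda^4/f)\sin(Mt+\varphi/f)$. At order $\Lambda^8$, dropping terms that oscillate with $t+t'$,
\[ \langle J(x)J(x')\rangle_c=\frac{\Lambda^8}{2f^2}\cos M(t-t')\left[e^{D(x,x')/f^2}-1\right], \]
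where $D$ is the free Wightman function. The cosine injects energy $M\gg H$, so we may use the flat-space $D$. The Fourier transform of $D^m$ is then the massless $m$-body phase space,
\[ \frac{1}{8\pi}\,\frac{(M/4\pi)^{2m-4}}{(m-1)!\,(m-2)!},\qquad m\ge2 . \]
At frequencies and momenta far below $M$, the force is white noise of strength $N=\Lambda^8g(z)/64\pi f^6$, where
\begin{equation}
\label{g}
g(z)=\sum_{m\ge2}\frac{2\,z^{2m-4}}{m!\,(m-1)!\,(m-2)!},\qquad z=\frac{M}{4\pi f}.
\end{equation}
It adds $N\int dt\,a^3G_q^2=\pi N/6q^3$ to the vacuum variance $H^2/2q^3$ of $\varphi_{\bf q}$. Using $\Lambda^4=b_0M^2f^2/2$ and $\Delta^2=\pi\omega b_0^2\cP_0^2/2$,
\begin{equation}
\label{allloop}
\cP_{\rm rec}=\frac{\pi N}{3H^2}\,\cP_0=\frac{\pi}{96}\,g(z)\,\omega^5\Delta^2 .
\end{equation}
Since $g(0)=1$, this confirms (\ref{recoil}).

The commutator of the forces gives a friction coefficient $\partial N/\partial M$. Relative to $H$ this is $(3/\pi\omega)(\cP_{\rm rec}/\cP_0)\,d\ln g/d\ln z$, again suppressed at large $\omega$. Because $g\ge1$, events with three or more quanta only add to the recoil. Equation (\ref{allloop}) includes every loop at order $\Lambda^8$, though we have not controlled higher orders in $\Lambda$ for $z\gg1$.

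%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph{Theoretical Constraints}
%%%%%%%%%%%%%%%%%%%%%%%%
An observer who fits (\ref{template}) measures $\bP=\cP_0(1+2n)+\cP_{\rm rec}$ and $\beta=\Delta/\bP$. By (\ref{recoil}), the fraction of the measured power that is due to recoil is
\begin{equation}
\label{nu}
\nu\equiv\frac{\cP_{\rm rec}}{\bP}=\frac{\pi}{96}\,\beta^2\omega^5\bP .
\end{equation}
The identity $(1+2n)^2-4n(1+n)=1$ now becomes a consistency relation,
\begin{equation}
\label{relation}
1-\nu=\sqrt{\beta^2+(\cP_0/\bP)^2}.
\end{equation}
The right side exceeds $\beta$, and so
\begin{equation}
\label{bound}
\boxed{\ \omega^5<\frac{96}{\pi}\,\frac{1-\beta}{\beta^2\,\bP}\ }
\end{equation}
This is our main result. Driving the inflaton harder does not evade it, since the ripples grow as $\Delta$ while the smooth power beneath them grows as $\Delta^2$.

The bound cannot be improved. Given any $\beta,\nu>0$ with $\beta+\nu<1$, choose $\cP_0/\bP$ from (\ref{relation}), $n$ from $1+2n=(1-\nu)\bP/\cP_0$, and $b_0$ from (\ref{sweep}). With $\bP$ given by (\ref{nu}), this family of cosine potentials satisfies (\ref{limit}) and attains the chosen $\beta$ and $\nu$ as $\omega\to\infty$.

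\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\beta=0.1$ & $\beta=0.03$ & $\beta=0.01$\\
\hline
Upper bound (\ref{bound}) & 265 & 436 & 679\\
Recoil is half the power & 230 & 340 & 450\\
Unitarity \cite{HR,CRTY2} & 490 & 540 & 590\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab} Values of $\omega$ for $\bP=2.1\times10^{-9}$. The second row solves (\ref{allloop}) with $\cP_{\rm rec}=\cP_0=\bP/2$. The third imposes the condition of \cite{CRTY2}, $\pi b_0z^{2m-2}<m!(m-1)!(m-2)!$ for all $m\ge2$, with $\cP_0=\bP$ as assumed there.}
\end{table}

For the observed amplitude, (\ref{bound}) reads
\[ \omega<108\left(\frac{1-\beta}{\beta^2}\right)^{1/5}. \]
At percent-level $\beta$ this is seven orders of magnitude below the limit of \cite{JS}. The corrections (\ref{error}) need not be tiny at such frequencies, but they affect $\omega$ only through a fifth root.

At any fixed $\beta$ the bound scales as $\bP^{-1/5}$, so it is parametrically stronger than the unitarity and backreaction conditions. Table~\ref{tab} gives the comparison at the observed $\bP$. Recoil takes over the spectrum before unitarity is reached as long as $\beta\gtrsim10^{-3}$; for smaller amplitudes unitarity is the stronger condition. Between the first two rows most of the primordial power would be recoil noise. For $\beta\gtrsim0.2$ the bound falls below even the conservative estimate $\omega\lesssim210$.

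Equation (\ref{master}) also accounts for the scalings seen in \cite{BCP2}. Its kernel goes as $y^3/9$ at small $y$, which gives the white-noise tail. For a flat-topped peak with $n\gg1$ we have $\Delta=\cP_{\rm peak}/2$, and the loop and tree variances are equal at $\cP_{\rm peak}=(192/\pi)\,\omega^{-5}$. The exponent agrees, while their fitted coefficient is about six times smaller. Their benchmark has $\omega=10$ and large $n$, so by (\ref{sweep}) it lies outside our assumption $b_0\ll1$, and the coefficients need not match.

%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph{Observational Constraints}
%%%%%%%%%%%%%%%%%%%%%%%%
Every event delays the clock, so the recoil is positively skewed. Set $l=3$ in (\ref{cumulants}) and use $\cP_0^3c_3=\beta^2(1-\nu)\bP^3/4$. Then
\begin{equation}
\label{bispectrum}
\langle\zeta_{{\bf q}_1}\zeta_{{\bf q}_2}\zeta_{{\bf q}_3}\rangle_{\rm rec}=\frac{\pi^4}{2}\,\frac{\beta^2\omega^6(1-\nu)\bP^3}{(q_1q_2q_3)^3}\,I,
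\end{equation}
where
\[ I=\int_0^\infty\frac{ds}{s^4}\prod_{i=1}^3(\sin q_is-q_is\cos q_is). \]
Writing the product as a sum of exponentials and integrating by parts,
\begin{align*}
I=\frac{q_1q_2q_3}{3}+\frac1{12}\sum_{\sigma,\sigma'=\pm1}&\sigma\sigma'\,(q_1^3+\sigma q_2^3+\sigma'q_3^3)\\
&\times\ln|q_1+\sigma q_2+\sigma'q_3| .
\end{align*}
This is the shape of a steady Poissonian source, of the kind met in \cite{MSSZ,FMSS,Salcedo}. What is new is that the ripples fix its amplitude. The formula should not be used very near folded triangles, where the logarithm comes from large $y$ and the gradient expansion fails.

For equal sides $I=q^3(4+3\ln3)/12$. Defining $f_{\rm NL}$ by equating the bispectrum there to $\frac{18}{5}f_{\rm NL}(2\pi^2\bP/q^3)^2$, we obtain
\begin{align}
f_{\rm NL}&=\frac{5(4+3\ln3)}{1728}\,\beta^2\omega^6\bP\,(1-\nu)\nonumber\\
\label{fnl}
&\simeq0.65\,\omega\,\nu(1-\nu).
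\end{align}
For example, $\beta=0.03$ and $\omega=200$ give $\nu\simeq0.02$ and $f_{\rm NL}\simeq2.5$.

This signal accompanies the resonant bispectrum \cite{FlaugerPajer}, whose oscillations make it nearly orthogonal to smooth templates. The recoil term does not oscillate, so it can be sought without resolving the ripples or scanning over their frequency. If $\nu\le1/2$, a limit $f_{\rm NL}<f_*$ on this shape implies
\[ \omega^6<\frac{95\,f_*}{\beta^2\bP}, \]
which gains one more power of $\omega$. We have not fitted the shape to data.

%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{BEFT Oscillations}
%%%%%%%%%%%%%%%%%%%%%%%%
Suppose instead that $b$ changes abruptly at a single time $\eta_0$, the situation described by Boundary Effective Field Theory (BEFT). All modes are excited together, and (\ref{frequency}) gives $\omega_k=\cC k$ with $\cC=2|\eta_0|$. As in \cite{JS} we take
\[ \cP_{\rm lin}(k)=\cP_0\left[1+\cA k\cos(\cC k)\right] \]
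up to some $k_{\max}$, with $\cA k_{\max}\ll1\ll\cC k_{\max}$.

Here (\ref{overlap}) follows from time translation alone. The expansion is negligible during the feature. If $H_0$ is the free Hamiltonian of the short modes, their interaction-picture evolution in a constant $T_L$ is
\[ U[T_L]=e^{-iH_0T_L}\,U[0]\,e^{iH_0T_L}. \]
This again multiplies the $m$-pair amplitude by $e^{-imE_kT_L}$. Equations (\ref{influence})--(\ref{master}) then carry over, with $H\delta t\sim1/\cC k_{\max}$ in place of $\omega^{-1/2}$ in (\ref{error}). There are further relative corrections of order $b$ and $(\cC k_{\max})^4\cP_0$.

%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph{Theoretical Constraints}
%%%%%%%%%%%%%%%%%%%%%%%%
Now $y=\cC q/2$ is independent of $k$. The integrand of (\ref{master}) is positive, so discarding any modes above $k_{\max}$ gives
\begin{equation}
\label{bump}
\cP_{\rm rec}(q)\ge\frac{(\cA k_{\max})^2(\cC k_{\max})^5}{112}\,\cP_0^2\;y\,j_1^2(y).
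\end{equation}
The recoil forms a bump whose shape does not depend on the details of the feature. It peaks near $y=5/2$, where $yj_1^2\simeq0.433$. If $h$ denotes the fractional excess of power at $q=5/\cC$, then
\begin{equation}
\label{beftbound}
(\cC k_{\max})^5\le\frac{260\,h}{(\cA k_{\max})^2\,\cP_0}.
\end{equation}
At fixed amplitude and $h$ the frequency is limited to $\cP_0^{-1/5}$, compared with $\cP_0^{-1}$ in \cite{JS} and $\cP_0^{-1/4}$ in \cite{AdsheadHu,Cannone}.

%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph{Observational Constraints}
%%%%%%%%%%%%%%%%%%%%%%%%
The bump lies within the first period $2\pi/\cC$ of the ripples. Any survey large enough to resolve them therefore also contains the scale on which $h$ is measured. By (\ref{cumulants}) the bump comes with a separable bispectrum,
\[ \langle\zeta_{{\bf q}_1}\zeta_{{\bf q}_2}\zeta_{{\bf q}_3}\rangle_{\rm rec}=\frac{\pi^4\cP_0}{2}\prod_{i=1}^3\frac{y_ij_1(y_i)}{q_i^2}\int\frac{dk}{k}\,\omega_k^6\Delta_k^2 . \]
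Both signals are dominated by the shortest excited modes. Measurements on large scales thus constrain ripples at wavenumbers too high to be observed directly.

%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%
A single clock cannot imprint ripples on the power spectrum without being disturbed, and the ripples determine the disturbance through (\ref{master}). For logarithmic oscillations this gives the sharp bound (\ref{bound}) and the smooth bispectrum (\ref{bispectrum}). For linear oscillations it gives the bump (\ref{bump}).

These results assume the decoupling limit, unit mean sound speed, and one dynamical excitation followed by ordinary slow roll. They do not cover a later stage of amplification, a state imposed by hand, or recoil so large that $\cP_{\rm rec}/\cP_0$ approaches $\sqrt\omega/\ln\omega$. In that last regime the kernel $K_2$ must be resummed, and whether (\ref{bound}) survives there is an open question.

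\end{document}
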